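\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[]{On Jordan triple homomorphisms of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E36; Secondary: 20E15, 20E32, 20N02}
\begin{abstract}
We determine exactly the groups onto which every unital map satisfying
$\phi(aba)=\phi(a)\phi(b)\phi(a)$ is a homomorphism or an
antihomomorphism. In particular, we prove the conjecture of 1951 that
every semi-automorphism of a nonabelian simple group is an automorphism
or an antiautomorphism.
\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Hua \cite{Hua} says that an additive bijection
$\phi$ of a division ring which fixes $1$ and satisfies
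\begin{equation}\label{E:semi}
\phi(aba)=\phi(a)\phi(b)\phi(a)
\end{equation}
for all $a,b$ is an automorphism or an antiautomorphism. This theorem
grew into the theory of Jordan and Jordan triple homomorphisms onto prime
and semiprime rings, see \cite{HersteinJ, Bresar}.

Equation \eqref{E:semi} involves no addition, so it makes sense for a map
$\phi:G\to H$ between groups. Its solutions are traditionally called
semi-homomorphisms, and the bijective ones with $G=H$ are called
semi-automorphisms. Homomorphisms and antihomomorphisms are the obvious
examples. In 1951 Dinkines \cite{Dinkines} determined the
semi-automorphisms of the symmetric and alternating groups. Her paper
contains the conjecture that \emph{every semi-automorphism of a simple
group is an automorphism or an antiautomorphism}. (The group of order $2$
has to be excluded.) Herstein and Ruchte \cite{HersteinRuchte} proved this
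for simple groups with an element of order $4$, and Herstein
\cite{HersteinS} went on to study maps which need not be bijective.
Beidar, Fong, Ke and Wu \cite{BFKW} described the semi-homomorphisms of a
finite simple group into itself. To our knowledge, the conjecture has
remained open for infinite simple groups in general, in particular for the
torsion-free ones.

The same maps occur in the theory of quandles. The core of a group is its
underlying set with the operation $xy^{-1}x$, see \cite{Bergman}. Up to
translations, the isomorphisms between cores are the bijective
semi-homomorphisms. The automorphism group of the core was computed in
\cite{BDS} for abelian groups without $2$-torsion, and certain subgroups
of it were exhibited for other groups in \cite{BNS, Sangare}.

In this paper we prove the conjecture as a special case of a stronger
result. We give a necessary and sufficient condition on $H$ for all unital
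semi-homomorphisms onto $H$ to be homomorphisms or antihomomorphisms. We
also describe an arbitrary semi-homomorphism modulo the centre of the group
generated by its range, and we describe it completely if its domain is
perfect. No finiteness condition and no element of finite order is needed.
As an application we obtain a fundamental theorem of affine geometry for a
large class of torsion-free groups, including all the simple ones.

The proof is elementary. We test a product of values of $\phi$ by the
two-sided products it forms with the other values. Tests by two-sided
products were used for solutions of \eqref{E:semi} on operator algebras in
\cite{Molnar}. The subgroup $D(G)$ of $G\times G$ which appears below is
not new either. It describes the inner automorphisms of the core
\cite[Proposition 4.14]{Nosaka} (see also \cite{SB}), and a central
extension of it occurs in Sidki's work on weak commutativity \cite{Sidki}.

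\section{The Result}

Let us first fix our terminology.

The centre of a group $G$ is denoted by $Z(G)$ and its commutator subgroup
by $G'$, and we write $[x,y]=xyx^{-1}y^{-1}$. Two subgroups are said to
commute if they commute elementwise.

We call a group $H$ \emph{weakly prime} if there are no commuting
nontrivial normal subgroups $A,B$ of $H$ with $H'\subset AB$. Here $A=B$
is allowed. Taking $A=H$ and $B=Z(H)$, we see that a weakly prime group
has trivial centre. A group in which no two nontrivial normal subgroups
commute is weakly prime. This covers the nonabelian simple groups and the
nonabelian free groups. Some solvable groups, such as $S_4$, are weakly
prime as well.

A semi-homomorphism $\phi$ is called unital if $\phi(1)=1$. This is only a
normalization. Indeed, putting $a=1$ in \eqref{E:semi} shows that
$e=\phi(1)$ satisfies $e^2=1$ and commutes with the range of $\phi$, so
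$e\phi$ is a unital semi-homomorphism. In particular, if the range of
$\phi$ generates a group with trivial centre, then $\phi$ is unital.

For any group $G$ we set
\[
D(G)=\{ (x,y)\in G\times G : xy\in G'\}.
\]
This is a subgroup of $G\times G$, being the kernel of a homomorphism into
$G/G'$. The automorphism $(x,y)\mapsto (y,x)$ of $D(G)$ is called the
flip.

Recall that a perfect group $G$ has a universal central extension
$\pi:E\to G$. The group $E$ is perfect, and it admits a unique
homomorphism over $G$ into every central extension of $G$
\cite[Section 5]{Milnor}.

We can now state our result.

\begin{theorem}
For a group $H$ the following conditions are equivalent:
\begin{itemize}
\item[(a)]
every unital semi-homomorphism of any group onto $H$ is a homomorphism or
an antihomomorphism;
\item[(b)]
$H$ is weakly prime.
\end{itemize}
Moreover, let $G,H$ be arbitrary groups and let $\phi:G\to H$ be a unital
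semi-homomorphism whose range generates $H$. Then the following hold.
\begin{itemize}
\item[(i)]
There is a unique homomorphism $\theta$ of $D(G)$ onto $H/Z(H)$ such that
\[
\theta(g,g^{-1})=\phi(g)Z(H) \qquad (g\in G).
\]
\item[(ii)]
There are normal subgroups $A,B$ of $H$ with $[A,B]\subset Z(H)$ and
$H'\subset AB$ such that $\phi$ is a homomorphism modulo $B$ and an
antihomomorphism modulo $A$. If $H$ has no nontrivial abelian normal
subgroup, then $A\cap B=1$. If $H$ is weakly prime, then $A=1$ or $B=1$.
\item[(iii)]
If $\phi$ is bijective and $Z(H)=1$, then $Z(G)=1$ and there is an
isomorphism $\Theta:D(G)\to D(H)$, commuting with the flips, such that
\[
\Theta(g,g^{-1})=(\phi(g),\phi(g)^{-1}) \qquad (g\in G).
\]
Conversely, every isomorphism $D(G)\to D(H)$ which commutes with the flips
defines a bijective unital semi-homomorphism by this formula.
\item[(iv)]
If $G$ is perfect with universal central extension $\pi:E\to G$, then
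there are unique homomorphisms $\alpha,\beta:E\to H$ with commuting ranges
such that
\[
\phi(\pi(x))=\alpha(x)\beta(x)^{-1} \qquad (x\in E).
\]
They coincide on $\ker\pi$. Conversely, any two homomorphisms of $E$ into
a group which have commuting ranges and coincide on $\ker \pi$ define a
unital semi-homomorphism of $G$ by this formula.
\item[(v)]
If $G$ is perfect and $\phi$ is bijective, then $G=G_1G_2$ for commuting
normal subgroups $G_1,G_2$ such that $\phi$ is a homomorphism on $G_1$ and
an antihomomorphism on $G_2$, the groups $\phi(G_1)$ and $\phi(G_2)$
commute, and
\[
\phi(g_1g_2)=\phi(g_1)\phi(g_2) \qquad (g_1\in G_1,\ g_2\in G_2).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The assumption that the range generates $H$ is no restriction, since $H$
can always be replaced by the subgroup generated by the range. Thus (iv)
lists all unital semi-homomorphisms of a perfect group into any group.
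\end{remark}

\begin{proof}[Proof of the theorem]
We prove (i)--(v) first and the equivalence of (a) and (b) last. Write
$Z=Z(H)$.

Putting $b=a^{-1}$ in \eqref{E:semi} gives $\phi(a^{-1})=\phi(a)^{-1}$.
Repeated use of \eqref{E:semi} gives
\begin{equation}\label{E:sandwich}
\phi(a_1\cdots a_n\, x\, a_n\cdots a_1)=
\phi(a_1)\cdots \phi(a_n)\, \phi(x)\, \phi(a_n)\cdots \phi(a_1)
\end{equation}
for all $a_1,\ldots,a_n,x\in G$.

Define $d:G\to D(G)$ by $d(a)=(a,a^{-1})$. This is a unital
semi-homomorphism, and we have
\begin{equation}\label{E:word}
d(a_1)\cdots d(a_n)=\bigl(a_1\cdots a_n,\ (a_n\cdots a_1)^{-1}\bigr).
\end{equation}
A direct computation shows that
\begin{equation}\label{E:defect}
\begin{aligned}
d(ab)^{-1}d(a)d(b)&=(1,[a,b]),\\
d(ab)^{-1}d(b)d(a)&=([b^{-1},a^{-1}],1).
\end{aligned}
\end{equation}
By the first equality, the subgroup generated by $d(G)$ contains
$1\times G'$. Since $(x,y)=d(x)(1,xy)$, this subgroup is the whole of
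$D(G)$. As $d(a)^{-1}=d(a^{-1})$, every element of $D(G)$ is a product of
the form \eqref{E:word}.

The main point is that every relation among the elements $d(a)$ holds among
the elements $\phi(a)$ modulo $Z$. Suppose that $d(a_1)\cdots d(a_n)=1$,
and put
\[
u=\phi(a_1)\cdots \phi(a_n), \qquad v=\phi(a_n)\cdots \phi(a_1).
\]
By \eqref{E:word} we have $a_1\cdots a_n=a_n\cdots a_1=1$. Hence
\eqref{E:sandwich} becomes
\[
\phi(x)=u\phi(x)v \qquad (x\in G).
\]
The choice $x=1$ gives $v=u^{-1}$. It follows that $u$ commutes with the
range of $\phi$, which generates $H$. So we have proved that
\begin{equation}\label{E:key}
d(a_1)\cdots d(a_n)=1 \quad \Longrightarrow \quad
u\in Z \ \text{ and } \ uv=1.
\end{equation}
Since both $d$ and $\phi$ preserve inverses, \eqref{E:key} shows that
\[
\theta\bigl(d(a_1)\cdots d(a_n)\bigr)=\phi(a_1)\cdots\phi(a_n)Z
\]
is a well-defined homomorphism of $D(G)$ onto $H/Z$. It is unique because
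$d(G)$ generates $D(G)$. This proves (i).

The subgroups $G'\times 1$ and $1\times G'$ are normal in $D(G)$ and they
commute. Let $A$ and $B$ be the preimages in $H$ of $\theta(G'\times 1)$
and $\theta(1\times G')$, respectively. They are normal because $\theta$
is surjective, and $[A,B]\subset Z$. Applying $\theta$ to \eqref{E:defect}
we get
\[
\phi(ab)^{-1}\phi(a)\phi(b)\in B, \qquad
\phi(ab)^{-1}\phi(b)\phi(a)\in A \qquad (a,b\in G).
\]
Thus $\phi$ is a homomorphism modulo $B$ and an antihomomorphism modulo
$A$. Consequently, the values of $\phi$ commute modulo $AB$, and so
$H'\subset AB$. If $Z=1$, then $A$ and $B$ commute. In that case
$A\cap B$ is an abelian normal subgroup, and if $H$ is weakly prime, then
one of $A,B$ is trivial. Each of the two additional hypotheses in (ii)
forces $Z=1$, so (ii) is proved.

Next suppose that $\phi$ is bijective and $Z=1$. If $z\in Z(G)$, then
$d(z)$ is central in $D(G)$, so $\phi(z)=\theta(d(z))$ is central in $H$.
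Hence $\phi(z)=1$ and $z=1$. In \eqref{E:key} we now have $u=v=1$, which
means that $d(\phi(a_1))\cdots d(\phi(a_n))=1$ in $D(H)$. Therefore
$d(a)\mapsto d(\phi(a))$ extends to a homomorphism
$\Theta:D(G)\to D(H)$. The same argument applied to the semi-homomorphism
$\phi^{-1}$ produces the inverse of $\Theta$. The flips send each
generator $d(a)$ to its inverse, so $\Theta$ commutes with them. For the
converse, observe that $d(G)$ is precisely the set of elements of $D(G)$
which the flip sends to their inverses. An isomorphism commuting with the
flips therefore maps $d(G)$ onto $d(H)$. As $d$ is an injective unital
semi-homomorphism, the induced bijection $G\to H$ is a unital
semi-homomorphism. This proves (iii).

We turn to (iv). If $\alpha,\beta$ are homomorphisms of $E$ with commuting
ranges, then $\psi(x)=\alpha(x)\beta(x)^{-1}$ is plainly a unital
semi-homomorphism. For $m\in\ker\pi$ we have
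\[
\psi(xm)=\alpha(x)\,\alpha(m)\beta(m)^{-1}\,\beta(x)^{-1}.
\]
So $\psi$ factors through $G$ if and only if $\alpha=\beta$ on $\ker\pi$.
Furthermore,
\[
\psi(xy)^{-1}\psi(x)\psi(y)=\beta([x,y]) \qquad (x,y\in E).
\]
Since $E$ is perfect, $\psi$ determines $\beta$, and then it determines
$\alpha$ as well.

It remains to find $\alpha$ and $\beta$ for the given $\phi$. As $G$ is
perfect, $D(G)=G\times G$. Pull back the central extension $H\to H/Z$
along the homomorphisms $g\mapsto\theta(g,1)$ and $g\mapsto\theta(1,g)$.
The universal property of $E$ gives homomorphisms $\alpha,\beta:E\to H$
with
\[
\alpha(x)Z=\theta(\pi(x),1), \qquad \beta(x)Z=\theta(1,\pi(x))
\qquad (x\in E).
\]
All commutators $[\alpha(x),\beta(y)]$ lie in $Z$. For fixed $y$, the map
$x\mapsto[\alpha(x),\beta(y)]$ is therefore a homomorphism of the perfect
group $E$ into the abelian group $Z$, and so it is trivial. Thus the
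ranges of $\alpha$ and $\beta$ commute.

Define $\psi$ as above. By (i) we have $\phi(\pi(x))=\psi(x)f(x)$ for a
function $f:E\to Z$. Both $\phi\circ\pi$ and $\psi$ are unital
semi-homomorphisms, so $f$ is one too. Applying \eqref{E:sandwich} to $f$,
with $1$ as the middle factor, we get
\begin{equation}\label{E:jensen}
f(x_1\cdots x_n\, x_n\cdots x_1)=f(x_1)^2\cdots f(x_n)^2
\qquad (x_1,\ldots,x_n\in E).
\end{equation}
By \eqref{E:word} and \eqref{E:jensen}, the assignment
$d(x)\mapsto f(x)^2$ extends to a homomorphism $\chi:D(E)\to Z$, namely
$\chi(x,y)=f(xy^{-1})$. But $D(E)=E\times E$ is perfect, so $\chi$ is
trivial. Hence $f(x)=\chi(x,1)=1$ for every $x\in E$, and (iv) follows.

Suppose in addition that $\phi$ is bijective, and consider the normal
subgroups
\[
K_1=\beta^{-1}(Z), \qquad K_2=\alpha^{-1}(Z)
\]
of $E$. Since $H=\alpha(E)\beta(E)$ and the two factors commute, we have
$\alpha(E)\cap\beta(E)\subset Z$. Given $x\in E$, the surjectivity of
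$\phi$ provides $y\in E$ with $\psi(y)=\alpha(x)$. Then
$\beta(y)=\alpha(x^{-1}y)$, and this element lies in $Z$. So $y\in K_1$
and $x^{-1}y\in K_2$, which shows that $E=K_1K_2$. Both $\alpha$ and
$\beta$ are trivial on $[K_1,K_2]$, hence so is $\psi$. The injectivity of
$\phi$ now gives $[K_1,K_2]\subset\ker\pi$. Thus $G_1=\pi(K_1)$ and
$G_2=\pi(K_2)$ are commuting normal subgroups with product $G$. The
remaining assertions of (v) follow at once from the formula for $\psi$,
because $\beta$ takes central values on $K_1$ and $\alpha$ takes central
values on $K_2$.

The implication (b)$\Rightarrow$(a) is contained in (ii). To prove the
converse, let $A,B$ now be any commuting nontrivial normal subgroups of
$H$ with $H'\subset AB$. We construct a unital semi-homomorphism $\phi$ of
some group $G$ onto $H$ which is neither a homomorphism nor an
antihomomorphism. There are three cases.

Assume first that $H$ has a central element $z\neq 1$. For $s,t\in\Z^2$
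let $\delta(s,t)=s_1t_2-s_2t_1$. Since $\delta$ is biadditive, the set
$G=H\times\Z^2$ is a group under the product
\[
(h,s)(k,t)=(hkz^{\delta(s,t)},\, s+t).
\]
Put $\phi(h,s)=h$. The identity $\delta(s,t)+\delta(s+t,s)=0$ shows that
$\phi$ satisfies \eqref{E:semi}. If $\delta(s,t)=1$, then $\phi$ maps
$(1,s)$ and $(1,t)$ to $1$, but it maps their product to $z$.

Assume next that $Z(H)=1$ and $N=A\cap B\neq 1$. The normal subgroup $N$
is centralized by $AB$. So $N$ is abelian and, as $H'\subset AB$, the
automorphisms of $N$ induced by $H$ commute with one another. It follows
that $G=N\times H$ is a group under the product
\[
(m,h)(n,k)=(n\cdot kmk^{-1},\, hk).
\]
Put $\phi(m,h)=mh$. We have
\[
(m,h)(n,k)(m,h)=
\bigl(m\cdot hnh^{-1}\cdot (hk)m(hk)^{-1},\ hkh\bigr),
\]
and $\phi$ maps this element to $mh\,nk\,mh$. Hence \eqref{E:semi} holds.
The map $\phi$ is not an antihomomorphism, since $\phi(1,h)=h$ and $H$ is
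not abelian. It is not a homomorphism, since $\phi((m,1)(1,k))=km$ and $N$
is not central.

Finally, assume that $Z(H)=1$ and $A\cap B=1$. Then $H$ can be identified
with the subgroup of $H/B\times H/A$ consisting of the pairs whose two
coordinates have the same image in $H/AB$. Because $H/AB$ is abelian, the
same pairs form a subgroup $G$ of $H/B\times(H/A)^{\mathrm{op}}$, where
${}^{\mathrm{op}}$ denotes the opposite group. The identity map
$\phi:G\to H$ satisfies \eqref{E:semi}. If it were a homomorphism, then
$H/A$ would be abelian. This would give $[B,H]\subset A\cap B=1$, contrary
to $Z(H)=1$. In the same way, if $\phi$ were an antihomomorphism, then
$H/B$ would be abelian and $A$ would be central. The proof is complete.
\end{proof}

In the following corollary, a coset means a left coset of an arbitrary
subgroup. The cosets of a group and the empty set form a lattice under
inclusion, whose atoms are the singletons. The isomorphisms between such
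lattices are therefore given by the bijections which preserve cosets in
both directions. We refer to \cite[Section 9.4]{Schmidt} for the earlier
work on these maps.

\begin{corollary}
\hfill
\begin{itemize}
\item[(1)]
Every semi-automorphism of a simple group of order greater than $2$ is an
automorphism or an antiautomorphism.
\item[(2)]
Let $G$ be a weakly prime group and $H$ any group. A bijection $F:G\to H$
is an isomorphism of the cores if and only if $F(x)=c\phi(x)$ for some
$c\in H$ and some isomorphism or antiisomorphism $\phi:G\to H$.
\item[(3)]
Let $G$ be a torsion-free weakly prime group and $H$ any group. A
bijection $F:G\to H$ preserves cosets in both directions if and only if it
has the form given in {\rm (2)}.
\end{itemize}
\end{corollary}

\begin{proof}
A nonabelian simple group is weakly prime, and its semi-automorphisms are
unital because its centre is trivial. So the theorem applies. In a group
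of odd prime order we have $\phi(1)=1$, as $\phi(1)^2=1$. The identity
$a^{n+2}=aa^na$ then gives $\phi(a^n)=\phi(a)^n$ for all $n\geq 0$. This
proves (1).

The sufficiency in (2) and (3) is clear. Suppose that
\begin{equation}\label{E:core}
F(xy^{-1}x)=F(x)F(y)^{-1}F(x) \qquad (x,y\in G).
\end{equation}
The map $\phi(x)=F(1)^{-1}F(x)$ also satisfies \eqref{E:core}, and it
fixes $1$. Putting $x=1$ shows that it preserves inverses, so it is a
unital semi-homomorphism. Applying the theorem to $\phi^{-1}$ we obtain
(2).

For (3) it suffices to verify \eqref{E:core} for $x\neq y$, which is a
standard argument. Put $g=x^{-1}y$ and $h=F(x)^{-1}F(y)$. The smallest
coset containing $x$ and $y$ is $x\la g\ra$, so $F$ maps it onto
$F(x)\la h\ra$. Since $g$ has infinite order, so does $h$. Hence
\[
F(xg^i)=F(x)h^{\sigma(i)} \qquad (i\in\Z)
\]
for a permutation $\sigma$ of $\Z$ which fixes $0$ and $1$ and preserves
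cosets in both directions. Two integers lie in no common proper coset if
and only if they differ by $1$. Therefore $\sigma(-1)=-1$, and this is
\eqref{E:core}.
\end{proof}

\begin{remark}
Let us comment on the hypotheses of the corollary. The nonidentical
permutation of the group of order $2$ satisfies \eqref{E:semi}, which
accounts for the exception in (1). In (3), torsion cannot be allowed
without further conditions. For instance, every permutation of a group of
prime order preserves cosets.

Weak primeness cannot simply be dropped from (2) or (3). In fact, there
are nonisomorphic torsion-free polycyclic groups with isomorphic coset
lattices and isomorphic cores. (For subgroup lattices of torsion-free
solvable groups, an example is due to Yakovlev \cite{Yakovlev}.)

Let $\zeta,\eta$ be primitive roots of unity of orders $23$ and $31$. The
fields $\Q(\zeta)$ and $\Q(\eta)$ have class numbers $3$ and $9$, and
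their maximal real subfields have class number $1$ (see the tables in
\cite{Washington}). Choose nonprincipal ideals $I\subset\Z[\zeta]$ and
$J\subset\Z[\eta]$. Since $I\bar I$ and $J\bar J$ are principal and the
class numbers are odd, $I\not\cong\bar I$ and $J\not\cong\bar J$ as
modules. Put
\[
G=(I\oplus J)\rtimes\Z, \qquad H=(I\oplus J)\rtimes\Z,
\]
where the generator of $\Z$ acts as $(\zeta,\eta)$ in $G$ and as
$(\zeta,\eta^{-1})$ in $H$. In both groups $I\oplus J$ is the set of
elements having finite order modulo the commutator subgroup. An
isomorphism $G\to H$ would thus preserve $I\oplus J$ and induce $\pm1$ on
$\Z$. The sign $+$ would give $J\cong\bar J$, and the sign $-$ would give
$I\cong\bar I$. So $G$ and $H$ are not isomorphic.

Now $G$ is the fibre product over $\Z$ of $P=I\rtimes\Z$ and
$Q=J\rtimes\Z$, where the generators act as $\zeta$ and $\eta$, while $H$
is isomorphic to the fibre product of $P$ and $Q^{\mathrm{op}}$. We may
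therefore regard $G$ and $H$ as one set of pairs $x=(x_1,x_2)$ with the
two products
\[
xy=(x_1y_1,x_2y_2), \qquad x*y=(x_1y_1,y_2x_2).
\]
Inverses and cores are the same for both products. We claim that the
cosets are the same as well. By symmetry it is enough to show that every
coset of $G$ is a coset of $H$. The cosets of $H$ are the nonempty sets
closed under $x*y^{-1}*z$, and the left translations of $G$ preserve this
ternary operation. So we need only show that every subgroup $K$ of $G$ is
closed under $*$.

Let $x,y\in K$, and write $[y,x]=(c_1,c_2)\in K\cap(I\oplus J)$. Since
$x*y=(0,c_2)xy$, we must prove that $(0,c_2)\in K$. Let $r$ generate the
image of $\la x,y\ra$ in $\Z$. If $23$ divides $r$, then $c_1=0$, and if
$31$ divides $r$, then $c_2=0$. In the remaining case we use that
$K\cap(I\oplus J)$ is invariant under $t=(\zeta^r,\eta^r)$. We have
\[
1+t+\cdots+t^{22}=(0,\varepsilon), \qquad
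\varepsilon=(\eta^{23r}-1)/(\eta^r-1),
\]
and $\varepsilon$ is a unit of $\Z[\eta]=\Z[\eta^r]$. Hence the projection
$(0,1)$ is a polynomial in $t$ with integer coefficients, and again
$(0,c_2)\in K$.
\end{remark}

We close with a case that the theorem leaves open. When $G$ is not
perfect and $H$ has nontrivial centre, part (i) determines $\phi$ only
modulo $Z(H)$. The loss is a real one, for the core of a group does not
even determine whether the group is abelian \cite{Bergman}. It would be
interesting to have an explicit criterion for two nilpotent groups to have
isomorphic cores.

\end{document}
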